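\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\def\bfZ{{\bf Z}}
\def\bfQ{{\bf Q}}
\def\bfR{{\bf R}}
\def\ol{\overline}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\ind}{index}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lem}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}

\begin{document}

\title{Semistable reduction via relative curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2018 Adiprasito, Liu and Temkin settled the semistable reduction conjecture of Abramovich and Karu. Their main theorem says that any map of conical complexes becomes semistable after a projective alteration of the target and a projective subdivision of the source, and that this can be done quasi-locally. We give a short proof of this theorem. After a star subdivision at box points, and up to a change of lattices, the map factors into maps of relative dimension at most one, and these are easy to resolve. Quasi-locality is a formal consequence of existence.
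\end{abstract}

\maketitle

\section{Introduction}

\subsection{The semistable reduction problem}
Let $X\to B$ be a family of varieties in characteristic zero. One would like to alter the base and modify the total space so that both become smooth and the family is locally given by equations
\[
t_j=\prod_{i\in I_j}x_i,
\]
with pairwise disjoint sets $I_j$. Such families are called \emph{semistable}. Abramovich and Karu conjectured in \cite{AK} that this is always possible, and they reduced the conjecture to a statement about maps of conical complexes. That statement is the subject of this paper.

\subsection{Previous works}
Over a one-dimensional base, the combinatorial statement is the theorem of Knudsen, Mumford and Waterman on unimodular triangulations of dilated polytopes \cite[Chapter~III]{KKMS}; see \cite{HPPS} for a modern proof. Over an arbitrary base, everything except regularity of the source was achieved in \cite{AK}. The natural way to gain regularity is to make star subdivisions at box points. However, a box point need not lie over a ray of the base, and subdividing the base to repair this creates new singularities in the source. Karu \cite{Karu} overcame this in relative dimension at most three, where one can find box points over barycenters.

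The general case is due to Adiprasito, Liu and Temkin \cite{ALT}, who built on \cite{HPPS} and \cite{ALPT}. They describe the cells of a base change as Cayley polytopes of products of dilated simplices. They then construct two recursive triangulations of such polytopes, which are well defined by the diamond lemma, and a third one which lowers the index. The third requires a special triangulation of the base, and each must be shown to be projective and compatible with faces. We know of no other proof.

\subsection{Main result}
We give a new proof of the main theorem of \cite{ALT}, namely \cite[Theorem~2.7]{ALT}, restated below as Theorem~\ref{mainth}. The proof covers projectivity, quasi-locality, vertical parts and disconnected complexes. It relies only on the elementary facts about subdivisions listed in \S\ref{factsec}. In particular, it reproves the theorem of Knudsen, Mumford and Waterman.

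Here is the idea in coordinates. Suppose that the map is semistable except for quotient singularities of the source. Make a star subdivision at a box point and pass to smooth orbifold charts. If $s$ is the exceptional coordinate, the map becomes $t_j=s^{a_j}\prod_{i\in I_j}x_i$. This is the composition of
\[
y_j=\prod_{i\in I_j}x_i,\quad s=s\qquad\text{and}\qquad t_j=s^{a_j}y_j.
\]
The second map is a family of curves, so it is easy to resolve, whatever the $a_j$ are. The first map is a tower of nodal curves, so its pullback to any regular base can be resolved one floor at a time, with no further change of the base. Neither operation enlarges the orbifold groups, so the progress made by the star subdivision is kept.

Several ingredients are borrowed. The plan of alternating steps that lower the index with steps that do not raise it comes from \cite{KKMS}, \cite{Karu} and \cite{ALT}, and the comparison of box points in Lemma~\ref{mulem}(ii) is from \cite[\S2]{Karu}. The reductions in \S\ref{vertsec} and \S\ref{weaksec} are those of \cite{ALT} and \cite{AK}. Towers of nodal curves and their resolution go back to de Jong \cite{dJ}. Lemma~\ref{bclem} is a conical counterpart of \cite[Lemma~3.7]{ALT}, with a different proof. The orbifold charts are those of Cox \cite{Cox}, and the complex $Y$ in \S\ref{keysec} resembles Morelli's cobordism of a star subdivision \cite{Morelli}. What we believe to be new is the use of the above factorization to prove the theorem, and the deduction of quasi-locality in \S\ref{qlocsec}.

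\section{Conical complexes}

\subsection{Semistable maps}

\subsubsection{Terminology}
A \emph{conical complex} $X$ consists of finitely many strictly convex rational polyhedral cones glued along faces. Each cone $\sigma$ spans $N_\sigma\otimes\bfR$ for a lattice $N_\sigma$, and $N_\tau=N_\sigma\cap\Span(\tau)$ for each face $\tau$ of $\sigma$. As with Kato fans, distinct faces of one cone are never identified, but two cones may meet in several faces and $X$ may be disconnected. We call $X$ \emph{strict} if any two cones intersect in a common face. A \emph{map} of complexes sends each cone linearly into a cone, and lattice points to lattice points.

The \emph{generators} of a cone or a complex are the primitive lattice points on its rays. They form sets $V(\sigma)$ and $V(X)$, and $L_\sigma\subseteq N_\sigma$ denotes the lattice spanned by $V(\sigma)$. A complex is \emph{regular} if it is simplicial and $L_\sigma=N_\sigma$ for all $\sigma$. A strict regular complex $X$ amounts to an abstract simplicial complex with vertex set $V(X)$. We view it as a fan of coordinate cones in $\bfR^{V(X)}$, and then maps between such complexes are linear.

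An \emph{alteration} $B'\to B$ is a subdivision followed by a passage to compatible sublattices of finite index. We identify the supports of $B'$ and $B$. The alteration is \emph{projective} if some function $\psi$ on the support is convex and piecewise linear on each cone of $B$, with the cones of $B'$ as its domains of linearity there. Its \emph{base change} along $f\colon X\to B$ is the following alteration $X\times_BB'$ of $X$. A cone $\sigma$ mapping into $\rho\in B$ is divided into the cones $\sigma\cap f^{-1}(\rho')$, where $\rho'\in B'$ and $\rho'\subseteq\rho$. The lattice points are those lattice points of $X$ that map to lattice points of $B'$.

\subsubsection{Standard facts}\label{factsec}
We use the following freely; see \cite{KKMS} or \cite[\S11.1]{CLS}.

(a) Projective alterations and projective subdivisions are stable under composition (take $\psi_1+\varepsilon\psi_2$) and base change (take $\psi\circ f$). An alteration of a strict complex is strict.

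(b) The \emph{star subdivision} at a nonzero lattice point $m$ replaces each cone containing $m$ by the cones $\tau+\bfR_{\ge0}m$, where $\tau$ runs over its faces not containing $m$. It is projective, creates no ray other than $\bfR_{\ge0}m$, and keeps a simplicial complex simplicial. Successive star subdivisions at all generators make any complex simplicial.

(c) The \emph{barycenter} of a nonzero cone is the sum of its generators. Star subdivisions at all barycenters, in order of decreasing dimension, give the \emph{barycentric subdivision} $X^b$. It is simplicial, and its nonzero cones correspond to chains of nonzero cones of $X$. Hence it is strict if $X$ is connected.

\begin{defin}[{\cite[\S8]{AK}, \cite[\S2]{ALT}}]
A map $f\colon X\to B$ is \emph{weakly semistable} if $B$ is regular and, for each $\sigma\in X$, the image $f(\sigma)$ is a cone of $B$ with lattice $f(N_\sigma)$. It is \emph{semistable} if $X$ is regular too.
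\end{defin}

We will always test this condition on generators.

\begin{lem}\label{raylem}
Let $B$ be regular. A map $f\colon X\to B$ is weakly semistable if and only if it sends every generator to a generator or to zero. In particular, semistable maps are closed under composition.
\end{lem}
\begin{proof}
For necessity, apply the definition to the rays of $X$. Conversely, the condition implies that $f(\sigma)$ is spanned by some generators of a regular cone. So it is a face of that cone, and these generators, which lie in $f(N_\sigma)$, span its lattice.
\end{proof}

\subsection{Statement of the theorem}
A \emph{model} of $f\colon X\to B$ is a map $X'\to B'$ induced by $f$, where $B'$ is a projective alteration of $B$ and $X'$ is a projective subdivision of $X\times_BB'$. A \emph{resolution} of $f$ is a semistable model. By (a), a model of a model is a model, so in looking for a resolution we may replace $f$ by any of its models.

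A \emph{local isomorphism} is a map that takes every cone, with its lattice, isomorphically onto a cone of the target.

\begin{theor}[{\cite[Theorem~2.7]{ALT}}]\label{mainth}
One can assign to every map of conical complexes $f\colon X\to B$ a resolution $X'\to B'$ so that the assignment is quasi-local in the following sense. Let $g\colon Y\to C$ be a map with assigned resolution $Y'\to C'$, and let $\alpha\colon Y\to X$ and $\beta\colon C\to B$ be surjective local isomorphisms with $f\alpha=\beta g$. Then $C'=C\times_BB'$ and $Y'=Y\times_XX'$.
\end{theor}

\subsection{Preliminary reductions}\label{redsec}

\subsubsection{Quasi-locality}\label{qlocsec}
We first show that no care is needed in making choices.

\begin{lem}\label{qloclem}
If every map of connected complexes has a resolution, then Theorem~\ref{mainth} holds.
\end{lem}
\begin{proof}
Given $f$, form the model $X_1\to B_1$ with $B_1=B^b$ and $X_1=(X\times_BB_1)^b$. Label each ray of $B_1$ and $X_1$ by the dimension of the cone whose barycenter spans it. The rays of any one cone have distinct labels. So a cone with label set $I$ has canonical coordinates, given by its generators, in which its lattice lies between $\bfZ^I$ and $\bfQ^I$. Define the \emph{type} of a cone of $B_1$ to be the set $I$ together with this lattice. The type of $\sigma\in X_1$ consists of the same data for $\sigma$, the type of the smallest cone $\rho\in B_1$ containing $f(\sigma)$, and the matrix of $\sigma\to\rho$.

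The coordinates identify any two cones of the same type, and this identification respects faces and their types. Distinct faces of a cone have distinct types. Therefore, identifying all cones of equal type yields complexes $\ol X$ and $\ol B$, a map $\ol f\colon\ol X\to\ol B$, and local isomorphisms $X_1\to\ol X$ and $B_1\to\ol B$ compatible with $f$ and $\ol f$. Both new complexes are connected, because all zero cones have the same type. The map $\ol f$ is determined by the two finite sets of types that occur.

Fix once and for all a resolution $\ol X{}'\to\ol B{}'$ of each of the countably many maps $\ol f$ arising in this way, and set
\[
B'=B_1\times_{\ol B}\ol B{}',\qquad X'=X_1\times_{\ol X}\ol X{}'.
\]
Thus each cone is altered in the same way as its image. By (a), $X'\to B'$ is a model of $f$. It is semistable, because semistability is checked cone by cone.

Now let $g,\alpha,\beta$ be as in the theorem. The first step was performed cone by cone, so $C_1=C\times_BB_1$ and $Y_1=Y\times_XX_1$, and the maps $C_1\to B_1$ and $Y_1\to X_1$ are surjective local isomorphisms preserving labels and types. Hence $\ol g=\ol f$, and the maps $C_1\to\ol B$ and $Y_1\to\ol X$ factor through $B_1$ and $X_1$. It follows that $C'=C\times_BB'$ and $Y'=Y\times_XX'$.
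\end{proof}

\subsubsection{Making the complexes regular}
It remains to find one resolution of a given map $f\colon X\to B$ of connected complexes. Every strict complex has a regular projective subdivision. This is the usual toric resolution of \cite{KKMS}, and it also follows from (b) by iterating Lemma~\ref{mulem}(i) below. Apply it to $B^b$, and then to the barycentric subdivision of the resulting base change of $X$. In this way we may assume that $X$ and $B$ are strict and regular.

\subsubsection{Removing the vertical part}\label{vertsec}
Write each cone of $X$ as $\sigma^h\times\sigma^v$, where $\sigma^v$ is spanned by the generators that $f$ sends to zero. The cones $\sigma^h$ form a subcomplex $X^h$, and $f$ factors through the projection $X\to X^h$. Suppose that $W\to B'$ is a resolution of $X^h\to B$. Then $X\times_{X^h}W$ is a projective subdivision of $X\times_BB'$. Its cones are the products $\tau\times\sigma^v$, where $\tau\in W$ lies in $\sigma^h$, with the product lattices. So it is semistable over $B'$. We may therefore assume that $X=X^h$, that is, $f^{-1}(0)=0$.

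\emph{From here to the end of Section~\ref{proofsec}, all complexes are strict and no map sends a nonzero point to zero.} Both conditions pass to models.

\subsubsection{Weak semistability}\label{weaksec}
The last reduction is due to \cite{AK}. We include the argument.

\begin{lem}\label{weaklem}
Let $f\colon X\to B$ be a map with $B$ regular. There is a projective alteration $B'\to B$ such that $X\times_BB'\to B'$ is weakly semistable.
\end{lem}
\begin{proof}
Describe each cone $f(\sigma)\subseteq\bfR^{V(B)}$ by finitely many rational linear inequalities $\ell\ge0$, and cut $B$ along all the hyperplanes $\ell=0$. The function $\sum|\ell|$ shows that this subdivision is projective. Let $B_1$ be a regular projective subdivision of it. A cone of $B_1$ whose relative interior meets $f(\sigma)$ is then contained in $f(\sigma)$.

Let $v$ be a generator of $X\times_BB_1$, and let $\sigma\in X$ and $\rho\in B_1$ be the smallest cones containing $v$ and $f(v)$. Then $\bfR_{\ge0}v=\sigma\cap f^{-1}(\rho)$. Since $\rho\subseteq f(\sigma)$, this ray maps onto $\rho$. So $f(v)=k_ve$ for a generator $e$ of $B_1$ and an integer $k_v>0$.

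Let $c$ be a common multiple of all $k_v$, and obtain $B'$ from $B_1$ by multiplying all lattices by $c$. Then $B'$ is regular, and the generator $(c/k_v)v$ of $X\times_BB'$ maps to the generator $ce$ of $B'$.
\end{proof}

Triangulating the source without new rays, as in (b), preserves weak semistability by Lemma~\ref{raylem}. So Theorem~\ref{mainth} is reduced to the following statement.

\begin{theor}\label{simpth}
A weakly semistable map $f\colon X\to B$ with simplicial $X$ has a resolution.
\end{theor}

\section{Proof of the main theorem}\label{proofsec}

\subsection{Box points}
Let $X$ be simplicial. The \emph{index} of a cone is $\ind(\sigma)=[N_\sigma:L_\sigma]$. A \emph{box point} of $\sigma$ is a nonzero lattice point $\sum_{v\in V(\sigma)}\theta_vv$ with $0\le\theta_v<1$. Each nonzero class in $N_\sigma/L_\sigma$ contains exactly one box point. A box point of one cone is a box point of every cone that contains it. In particular, the index of a face is at most the index of the cone.

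Let $D(X)$ be the largest index of a cone of $X$, and call a box point \emph{critical} if it lies in a cone of index $D(X)$. Let $k(X)$ be the least number of colors needed to color the critical points so that distinct critical points in a common cone get different colors. We will use induction on the pair
\[
\mu(X)=(D(X),k(X)),
\]
ordered lexicographically.

\begin{lem}\label{mulem}
Let $X$ be a simplicial complex.

{\rm(i)} If $X$ is not regular, it has a simplicial projective subdivision $X^*$ such that $\mu(X^*)<\mu(X)$ and each cone of $X^*$ has at most one generator outside $V(X)$.

{\rm(ii)} Let $X'$ be a simplicial alteration of $X$ such that $L_{\sigma'}=N_{\sigma'}\cap L_\sigma$ whenever $\sigma'\in X'$ is contained in $\sigma\in X$. Then $\mu(X')\le\mu(X)$.
\end{lem}
\begin{proof}
Put $D=D(X)$ and fix a coloring with $k(X)$ colors.

(i) Let $S$ be one color class, and let $X^*$ be obtained by star subdivisions at all points of $S$. No cone of $X$ contains two of these points. A cone containing none is unchanged. A cone $\sigma$ containing $m=\sum\theta_vv\in S$ is divided into cones $\sigma_v$, one for each $v$ with $\theta_v>0$, where $\sigma_v$ is spanned by $m$ and $V(\sigma)\setminus\{v\}$. This proves the claim about generators, and a determinant computation gives
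\[
\ind(\sigma_v)\le\theta_v\ind(\sigma)<D.
\]
Hence $D(X^*)\le D$, and any cone of $X^*$ of index $D$ is a cone of $X$ disjoint from $S$. If there are such cones, the critical points of $X^*$ are critical points of $X$ outside $S$. Since each cone of $X^*$ lies in a cone of $X$, the remaining $k(X)-1$ colors give a valid coloring for $X^*$.

(ii) By assumption $N_{\sigma'}/L_{\sigma'}\to N_\sigma/L_\sigma$ is injective, so $D(X')\le D$. Suppose that equality holds. For a lattice point $x=\sum x_vv$ of $\sigma$, let $\{x\}=\sum\{x_v\}v$ be obtained by taking fractional parts. This point does not depend on the choice of the cone $\sigma$ containing $x$. By the injectivity, $x\mapsto\{x\}$ embeds the box points of $\sigma'$ into those of $\sigma$. If $\sigma'$ has index $D$ then so does $\sigma$, so critical points go to critical points. Giving $x$ the color of $\{x\}$ shows that $k(X')\le k(X)$.
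\end{proof}

\subsection{The induction}
The subdivision $X^*$ need not be weakly semistable over the base. The next proposition, proved in \S\ref{keysec}, lets us repair this without increasing $\mu$.

\begin{prop}\label{keyprop}
Let $h\colon Z\to B$ be a map of regular complexes. Assume that in each cone of $Z$ all generators, with at most one exception, are mapped to generators of $B$. Then $h$ has a resolution.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{simpth}]
We use induction on $\mu(X)$. If $X$ is regular, then $f$ is already semistable. Otherwise take $X^*$ as in Lemma~\ref{mulem}(i), and let $Z$ be the complex with the same cones as $X^*$ but with the lattices $L_\sigma$. It is regular and has the same generators as $X^*$. So Proposition~\ref{keyprop} applies to $Z\to B$ and gives a resolution $Z'\to B'$.

Now restore the lattices. The complexes $Z\times_BB'$ and $X^*\times_BB'$ have the same cones, so the cones of $Z'$ also define a simplicial projective subdivision $X'$ of $X^*\times_BB'$. Thus $X'\to B'$ is a model of $f$.

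Let $\sigma'\in X'$ lie in $\sigma\in X^*$ and map into $\rho'\in B'$. Its lattice in $X'$ is
\[
N_{\sigma'}=\{x\in N_\sigma\cap\Span(\sigma') : f(x)\in N_{\rho'}\}.
\]
Its lattice in $Z'$ is given by the same formula with $L_\sigma$ in place of $N_\sigma$, so it equals $N_{\sigma'}\cap L_\sigma$. The generators of $\sigma'$ in $Z'$ form a basis of the latter lattice. They map to generators of $B'$, so they are primitive in $N_{\sigma'}$ as well. Hence they are also the generators of $\sigma'$ in $X'$.

It follows that $X'\to B'$ is weakly semistable and that $L_{\sigma'}=N_{\sigma'}\cap L_\sigma$. By Lemma~\ref{mulem},
\[
\mu(X')\le\mu(X^*)<\mu(X).
\]
By induction $X'\to B'$ has a resolution, and this is a resolution of $f$.
\end{proof}

\subsection{Relative curves}
Call a map $f\colon X\to B$ a \emph{relative curve} if its kernel on $\Span(\sigma)$ has dimension at most one for every $\sigma\in X$. This property is preserved by base change and by subdivision of $X$.

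\begin{lem}\label{curvelem}
If $f\colon X\to B$ is a weakly semistable relative curve, then $X$ has a projective subdivision that is semistable over $B$.
\end{lem}
\begin{proof}
Let $T$ be the set of all lattice points of $X$ that map to generators of $B$. It is finite, because $f^{-1}(0)=0$ forces the fibers of $f$ to be bounded. Its elements are primitive, and it contains $V(X)$. Make star subdivisions at the points of $V(X)$ and then at the other points of $T$. The result is a simplicial complex $X'$ with $V(X')=T$, so $X'\to B$ is weakly semistable.

It remains to show that each $\sigma\in X'$ is regular. Since $f(L_\sigma)=N_{f(\sigma)}$, we have $N_\sigma=L_\sigma+K$, where $K$ is the kernel of $f$ on $N_\sigma$. Suppose $K\ne0$, so that $K\cong\bfZ$. The generators of $f(\sigma)$ are linearly independent, so two generators $v\ne w$ of $\sigma$ have the same image. Any lattice point of the segment $[v,w]$ belongs to $T$. It therefore spans a ray of $X'$, and so equals $v$ or $w$. Hence $v-w$ generates $K$, and $K\subseteq L_\sigma$.
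\end{proof}

\begin{lem}\label{bclem}
Let $p\colon Z\to Y$ be semistable. For every alteration $Y'\to Y$ with regular $Y'$, the complex $Z\times_YY'$ has a projective subdivision that is semistable over $Y'$.
\end{lem}
\begin{proof}
If the lemma holds for semistable maps $Z\to Z_1$ and $Z_1\to Y$, then it holds for their composition. Indeed, first subdivide $Z_1\times_YY'$ to get $Z_1'$ semistable over $Y'$. This is a regular alteration of $Z_1$, so we can next subdivide $Z\times_{Z_1}Z_1'$ to get $Z'$ semistable over $Z_1'$. Then $Z'$ is semistable over $Y'$, and it is a projective subdivision of $Z\times_YY'$ by (a).

By Lemma~\ref{raylem}, $p$ comes from a map of abstract simplicial complexes. Identifying vertices with the same image one pair at a time, we factor it into simplicial maps each of which identifies at most one pair of vertices. So we may assume that $p$ is injective on $V(Z)$, except that possibly $p(v)=p(w)$ for one pair $v\ne w$. Then $p$ is a relative curve, and it maps each cone not containing this pair isomorphically, with its lattice, onto a cone of $Y$.

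By Lemma~\ref{curvelem}, it now suffices to show that $Z\times_YY'\to Y'$ is weakly semistable. Let $x$ be a generator of a cone $\sigma\cap p^{-1}(\rho')$ of $Z\times_YY'$. The $v$- and $w$-coordinates of $x$ cannot both be positive. Otherwise this cone would contain $x\pm\varepsilon(v-w)$ for small $\varepsilon$, and $x$ would not span an extremal ray. So $x$ lies in a cone $\tau\in Z$ that maps isomorphically onto a cone of $Y$. This isomorphism identifies the part of $Z\times_YY'$ lying in $\tau$ with the part of $Y'$ lying in $p(\tau)$. Hence $p(x)$ is a generator of $Y'$.
\end{proof}

\subsection{Proof of Proposition~\ref{keyprop}}\label{keysec}
The finite sets $h(V(\sigma))$, for $\sigma\in Z$, form an abstract simplicial complex whose vertices are nonzero lattice points $u$ of $B$. Let $Y$ be the corresponding regular conical complex, and let $[u]$ denote its generator corresponding to $u$. Then $h$ factors as
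\[
Z\xrightarrow{\ p\ }Y\xrightarrow{\ q\ }B,\qquad p(v)=[h(v)],\quad q([u])=u.
\]
The map $p$ is semistable by Lemma~\ref{raylem}. Each set $h(V(\sigma))$ lies in a cone $\rho$ of $B$, and it consists of generators of $\rho$ and at most one other nonzero point. Since the generators of $\rho$ are linearly independent, $q$ is a relative curve. Since $\rho$ is strictly convex, $q^{-1}(0)=0$.

By Lemmas~\ref{weaklem} and~\ref{curvelem}, $q$ has a resolution $Y'\to B'$. By Lemma~\ref{bclem}, $Z\times_YY'$ has a projective subdivision $Z'$ that is semistable over $Y'$, and hence over $B'$. Finally, $Y'$ is a projective subdivision of $Y\times_BB'$, so $Z\times_YY'$ and $Z'$ are projective subdivisions of $Z\times_BB'$. Thus $Z'\to B'$ is a resolution of $h$. \qed

\medskip
This completes the proof of Theorem~\ref{mainth}.

\section{Applications}

\subsection{Lattice polytopes}
Let $P$ be a complex of lattice polytopes, and apply Theorem~\ref{mainth} to the height map from the cone over $P$ to $\bfR_{\ge0}$. An alteration of $\bfR_{\ge0}$ just replaces $\bfZ$ by $c\bfZ$ for some $c$. So the slice of a resolution at height $c$ is a projective unimodular triangulation of $cP$. This is the theorem of Knudsen, Mumford and Waterman.

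The simultaneous triangulations of \cite[Theorem~3.3]{ALT} are obtained in the same way. Let $X\to B$ be the cone over a map of polytopal complexes. Take a resolution $X'\to B'$, and then a resolution $B''\to(\bfR_{\ge0},c\bfZ)$ of the height map of $B'$. Lemma~\ref{bclem} gives a projective subdivision $X''$ of $X'\times_{B'}B''$ that is semistable over $B''$. The slices of $X''$ and $B''$ at height $c$ are both unimodular triangulations.

\subsection{Varieties and schemes}
By \cite[Proposition~8.5]{AK}, the existence of resolutions for maps of conical complexes implies the following statement, which is \cite[Conjecture~0.2]{AK}.

\begin{cor}
Let $X\to B$ be a surjective morphism of complex projective varieties whose generic fiber is geometrically integral. There exist a projective alteration $B'\to B$ and a projective modification $X'$ of the main component of $X\times_BB'$ such that $X'\to B'$ is semistable.
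\end{cor}

In \cite[\S4]{ALT}, Theorem~\ref{mainth} is lifted to log schemes by descent and then combined with relative desingularization \cite{ATW} to treat quasi-excellent schemes. Those arguments use only the statement of the theorem, so they apply unchanged to the resolutions constructed here.

\end{document}
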